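\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Nb}{N_{[\,]}}

\begin{document}

\title{A Short Proof of the Entropy Estimate\\ for High Dimensional Monotonic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the bounds of Gao and Wellner for the metric
entropy and the bracketing entropy, in $L^p$, of bounded monotonic
functions of $d$ variables. The brackets are generated by a single
rule: either split a cube, or shrink the interval known to contain the
values of the function on it. Their width and their number can then
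both be read off from the number of cubes. A separate telescoping
argument removes the logarithmic factor at $p=d/(d-1)$, as Gao and
Wellner conjectured.
\end{abstract}

\section{Introduction}
Monotonicity in each variable is one of the basic shape constraints of
nonparametric statistics. It underlies the estimation of block
decreasing densities \cite{polonik, biau-devroye} and multivariate
isotonic regression \cite{cgs, hwcs}, and entropy bounds are a
standard route to rates of convergence in such problems. Let $\cF_d$
be the set of functions $f:[0,1]^d\to[0,1]$ whose restriction to every
axis-parallel line is monotonic. The direction of monotonicity may vary
from line to line. Our lower bounds use only functions that are
non-decreasing in every variable, so all the results hold for that
smaller class too.

We write $N(\eps,\cF_d,\|\cdot\|_p)$ for the least number of closed
$L^p$ balls of radius $\eps$ that cover $\cF_d$. A bracket is a set
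$\{g:\underline f\le g\le\overline f\}$, with the inequalities holding
at every point, and its width is $\|\overline f-\underline f\|_p$. We
write $\Nb(\eps,\cF_d,\|\cdot\|_p)$ for the least number of brackets
of width at most $\eps$ that cover $\cF_d$. Such a bracket lies in the
$\eps$-ball about any of its members, so $N\le\Nb$. Throughout, $d\ge1$
and $1\le p<\infty$ are fixed. The letters $c,C,c_1,\dots$ denote
positive constants that depend only on $d$ and $p$, as in the proofs
of \cite{gw}.

Our aim is a simple proof of the main theorem of Gao and Wellner
\cite{gw}.

\begin{theorem}\label{main}
Let $\alpha=\max\{d,(d-1)p\}$ and $0<\eps<1/2$. If $(d-1)p\ne d$, then
\begin{equation}\label{sharp}
c_1\eps^{-\alpha}\le\log N(\eps,\cF_d,\|\cdot\|_p)
\le\log\Nb(\eps,\cF_d,\|\cdot\|_p)\le c_2\eps^{-\alpha}.
\end{equation}
If $(d-1)p=d$, the same holds with the right-hand side replaced by
$c_2\eps^{-d}(\log1/\eps)^{1+d/p}$.
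\end{theorem}

The restriction on $\eps$ is needed, since one ball of radius $1/2$
covers $\cF_d$.

\begin{remark}
Gao and Wellner conjectured that the logarithmic factor is superfluous
\cite[Remark 1.2]{gw}. For $N$, and for $(d,p)\ne(2,2)$, they gave an
argument based on the entropy of convex hulls. Theorem \ref{critical}
below proves the whole conjecture, including the bracketing entropy and
the case $(2,2)$. To our knowledge this is new. It plays no part in the
proof of Theorem \ref{main}.
\end{remark}

The difficulty of Theorem \ref{main} lies in the upper bound. In
\cite{gw}, an adaptive dyadic partition is built for each $\eps$, with
thresholds tuned by an auxiliary exponent. The width of the brackets is
estimated by summing over the generations of cubes, and their number by
counting monotone assignments of values, row by row, within each
generation. Each of these two estimates divides into three cases. We
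also use adaptive dyadic partitions, but we arrange that every cube
contributes exactly the same amount to the width, and that every cube
has a bounded number of possible fates at the next stage. Both
estimates then become immediate, and it only remains to count cubes.

Several of the ingredients are borrowed. Balancing the error among the
cubes, and coding each approximation relative to the previous one, are
ideas of Birman and Solomjak \cite{bs}. They also drive the classical
proof for $d=1$; see \cite[Theorem 2.7.5]{vw}. Adaptive covers of the
graph of a univariate monotone function by boxes appear in Novak
\cite{novak} and in Gaillard, Gerchinovitz and de Montbrun \cite{ggm}.
The edge count in Lemma \ref{osc} and the perturbed staircase in
Section 2 come from \cite{gw}. We prove these facts again, and the only
outside result used for Theorems \ref{main} and \ref{critical} is
Hoeffding's inequality.

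Section 2 contains the lower bound and Section 3 the upper bound;
together they prove Theorem \ref{main}. In Section 4 we remove the
logarithm. Section 5 records a consequence for the maximum likelihood
estimator of a block decreasing density in the plane.

\section{Lower bound}
One family of staircases gives both exponents: we use it in dimension
$d$, and then, through its graphs, in dimension $d-1$.

\begin{proposition}\label{lower}
For $0<\eps<1/2$ we have
$\log N(\eps,\cF_d,\|\cdot\|_p)\ge c_1\eps^{-\alpha}$.
\end{proposition}

\begin{proof}
Partition $[0,1]^d$ into $M=m^d$ cubes $Q_z$ of side $1/m$, indexed in
the natural way by $z\in\{0,\dots,m-1\}^d$. For
$\sigma=(\sigma_z)\in\{0,1\}^M$, put
$$
f_\sigma=\frac{z_1+\cdots+z_d+\sigma_z}{dm}\quad\mbox{on }Q_z .
$$
This function takes values in $[0,1]$ and is non-decreasing in every
variable. By Hoeffding's inequality \cite{hoeffding}, a Hamming ball of
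radius $M/4$ contains at most $2^Me^{-M/8}$ points. Hence a maximal set
of vectors $\sigma$ at mutual Hamming distances greater than $M/4$ has
at least $e^{M/8}$ elements. We obtain at least $\exp(m^d/8)$
non-decreasing functions whose mutual $L^1$ distances, and therefore
$L^p$ distances, exceed $1/(4dm)$. Taking $m=\lfloor1/(8d\eps)\rfloor$
gives $\log N\ge c\eps^{-d}$ for small $\eps$.

If $d\ge2$, take the same family in dimension $d-1$. To each member $g$
associate the indicator $u_g$ of the set
$\{x\in[0,1]^d:x_d+g(x_1,\dots,x_{d-1})\ge1\}$. It is non-decreasing in
every variable, and for distinct members $g,g'$,
$$
\|u_g-u_{g'}\|_p^p=\|g-g'\|_1>\frac1{4dm}.
$$
Taking $m=\lfloor1/(4d(2\eps)^p)\rfloor$ gives
$\log N\ge m^{d-1}/8\ge c\eps^{-(d-1)p}$ for small $\eps$.

Finally, the constant functions $0$ and $1$ show that $N\ge2$ for all
$\eps<1/2$. Decreasing $c_1$ therefore covers the remaining $\eps$.
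\end{proof}

\section{Upper bound}
This section is devoted to the following estimate.

\begin{proposition}\label{upper}
For $0<\eps<1/2$,
$$
\log\Nb(\eps,\cF_d,\|\cdot\|_p)\le
\begin{cases}
c_2\eps^{-\alpha}&\mbox{if }(d-1)p\ne d,\\
c_2\eps^{-d}(\log1/\eps)^{1+d/p}&\mbox{if }(d-1)p=d.
\end{cases}
$$
\end{proposition}

\subsection{Construction}
A cube of level $k$ is a product of $d$ intervals
$[i2^{-k},(i+1)2^{-k})$, $0\le i<2^k$, where the last interval is taken
to include the point $1$. Let $\omega(f,Q)$ be the oscillation
$\sup f-\inf f$ of $f$ on the closure of $Q$, and let $|\cdot|$ denote
Lebesgue measure. Put
$$
K=2^{d/p}>1 .
$$

Fix $f\in\cF_d$. At stage $n\ge0$ we shall have a partition of
$[0,1]^d$ into cubes of levels at most $n$, in which
\begin{equation}\label{inv}
\mbox{each cube $Q$ of level $k$ carries an interval }
[a,\,a+K^{k-n}]\supset f(Q).
\end{equation}
At stage $0$ there is one cube, and it carries $[0,1]$. To pass from
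stage $n$ to stage $n+1$, treat each cube $Q$ in (\ref{inv}) as
follows, with $s=\frac12K^{k-n-1}$.
\begin{itemize}
\item[] {\it Split.} If $\omega(f,Q)>s$, replace $Q$ by its $2^d$
subcubes of level $k+1$, and give each of them the same interval.
\item[] {\it Shrink.} If $\omega(f,Q)\le s$, keep $Q$ and give it the
interval $[a+js,\,a+(j+2)s]$, where $j=\lfloor(\inf_Qf-a)/s\rfloor$.
\end{itemize}
Both operations preserve (\ref{inv}). For the first,
$K^{(k+1)-(n+1)}=K^{k-n}$. For the second, the new interval has length
$2s=K^{k-(n+1)}$, and it contains $f(Q)$ because
$a+js\le\inf_Qf<a+(j+1)s$. Moreover $0\le j\le2K$, so there are at most
$2K+2$ possible outcomes for each cube and its interval.

The lower and upper endpoints of the intervals at stage $n$ define step
functions $\underline f\le f\le\overline f$. Let $B_n$ be the largest
number of cubes at stage $n$, as $f$ ranges over $\cF_d$.

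\subsection{Bounds for the width and the number of brackets}
At stage $n$, a cube of level $k$ contributes
$2^{-kd}K^{(k-n)p}=2^{-nd}$ to $\|\overline f-\underline f\|_p^p$,
whatever $k$ is. So the width is at most $(2^{-nd}B_n)^{1/p}$.

A configuration of cubes and intervals at stage $i$ has at most
$(2K+2)^{B_i}$ possible successors, and stage $0$ does not depend on
$f$. So at most $(2K+2)^{B_0+\cdots+B_{n-1}}$ brackets occur at stage
$n$. Therefore
\begin{equation}\label{master}
\log\Nb\bigl((2^{-nd}B_n)^{1/p},\cF_d,\|\cdot\|_p\bigr)
\le C\sum_{i<n}B_i .
\end{equation}

\subsection{Bound for $B_n$}
Monotonicity has not been used so far. It enters through the next
lemma.

\begin{lemma}\label{osc}
Let $f\in\cF_d$.
\begin{itemize}
\item[(a)] Every closed axis-parallel cube $R\subset[0,1]^d$ has an
edge whose endpoints $u,v$ satisfy $|f(u)-f(v)|\ge\omega(f,R)/d$.
\item[(b)] The sum of $\omega(f,Q)$ over all cubes $Q$ of level $k$ is
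at most $C2^{k(d-1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
From any point of $R$ we can move one coordinate at a time to an
endpoint of its range without decreasing $f$. So $f$ attains its
maximum on $R$ at a vertex, and likewise its minimum. These two
vertices are joined by a path of at most $d$ edges, which gives (a).

The edges of the cubes of level $k$ lie on $d(2^k+1)^{d-1}$ lines.
Along each line their absolute increments add up to at most $1$, and
each edge belongs to at most $2^{d-1}$ cubes. Thus (b) follows from (a).
\end{proof}

Part (b) also shows that every $f\in\cF_d$ is Riemann integrable, and
hence measurable.

Fix $n$ and $f$. A cube of level $k$ that is split on the way to stage
$n$ has $k<n$ and
\begin{equation}\label{heavy}
\omega(f,Q)>\tfrac12K^{k-n}.
\end{equation}
Let $\nu_k$ be the number of cubes of level $k$ that satisfy
(\ref{heavy}). Each split adds $2^d-1$ cubes to the partition, so
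\begin{equation}\label{splits}
B_n\le1+2^d\max_{f\in\cF_d}\sum_{k<n}\nu_k .
\end{equation}
There are $2^{kd}$ cubes of level $k$ in all, so Lemma \ref{osc}(b)
gives
$$
\nu_k\le\min\{2^{kd},\,CK^n\theta^k\},\qquad\theta=2^{d-1}/K .
$$
We now sum over $k<n$.
\begin{itemize}
\item If $(d-1)p\ge d$, then $\theta\ge1$ and
$K^n\theta^k=2^{n(d-1)}\theta^{k-n}$. The sum is at most
$C2^{n(d-1)}$ when $\theta>1$, and at most $Cn2^{n(d-1)}$ in the
critical case $\theta=1$.
\item If $(d-1)p<d$, then $\theta<1$ and
$K^n\theta^k=2^{\kappa d}\theta^{k-\kappa}$, where $\kappa=nd/(d+p)$.
Using the first bound for $k\le\kappa$ and the second for $k>\kappa$,
we find that the sum is at most $C2^{\kappa d}$.
\end{itemize}
Put $\delta_n=2^{-nd/(\alpha+p)}$. Then $\delta_n^{-\alpha}$ equals
$2^{n(d-1)}$ in the first case and $2^{\kappa d}$ in the second. Hence
\begin{equation}\label{Bn}
B_n\le C\lambda_n\delta_n^{-\alpha},
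\end{equation}
where $\lambda_n=n+1$ if $(d-1)p=d$, and $\lambda_n=1$ otherwise.

\subsection{Proof of Proposition \ref{upper}}
Insert (\ref{Bn}) into (\ref{master}). Since
$2^{-nd}=\delta_n^{\alpha+p}$, the width is at most
$r_n=C_1\lambda_n^{1/p}\delta_n$, for some $C_1\ge1$. Since
$\delta_i^{-\alpha}$ grows geometrically and $\lambda_i$ is
non-decreasing,
$$
\log\Nb(r_n,\cF_d,\|\cdot\|_p)\le C\lambda_n\delta_n^{-\alpha}
\le C\lambda_n^{1+\alpha/p}\,r_n^{-\alpha}.
$$
Given $0<\eps<1/2$, take the least $n$ with $r_n\le\eps$. Then $n\ge1$
and $\eps<r_{n-1}\le2r_n$. Also $n+1\le C\log1/\eps$, because $r_n$
tends to zero exponentially. Thus
$\log\Nb(\eps,\cF_d,\|\cdot\|_p)\le C\lambda_n^{1+\alpha/p}\eps^{-\alpha}$,
which is the assertion in both cases. \qed

\medskip
Propositions \ref{lower} and \ref{upper} prove Theorem \ref{main}.

\section{Critical case}
The logarithm arose only because we bounded each $\nu_k$ separately. We
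now show that all the levels together obey the bound that we found for
a single level. The brackets remain the same.

\begin{theorem}\label{critical}
The inequalities (\ref{sharp}) hold for all $d\ge1$, $1\le p<\infty$
and $0<\eps<1/2$.
\end{theorem}

We need a lemma in one variable. It is a dyadic version, for monotone
functions, of a weak-type inequality of Brezis, Seeger, Van Schaftingen
and Yung \cite[Theorem 1.4, with $\gamma=-d$]{bsvy}, which they prove by
a stopping time argument. A related estimate for Haar coefficients is
due to Cohen, DeVore, Petrushev and Xu \cite{cdpx}. In our setting a
telescoping sum suffices.

\begin{lemma}\label{line}
Let $d\ge2$ and $\eta>0$, let $g:\RR\to[0,1]$ be monotonic, and put
$\Delta_k(t)=|g(t+2^{-k})-g(t-2^{-k})|$. Then
$$
\sum_{k\ge0}2^{kd}\,\bigl|\{t:\Delta_k(t)>\eta2^{k(d-1)}\}\bigr|\le\frac4\eta .
$$
\end{lemma}

\begin{proof}
For $h>0$ let $A_k(h)=2^k\int_\RR\min\{\Delta_k(t),h\}\,dt$. Since
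$\int\Delta_k=2^{1-k}|g(\infty)-g(-\infty)|$, we have $0\le A_k(h)\le2$.
The identity
$$
\Delta_k(t)=\Delta_{k+1}(t-2^{-k-1})+\Delta_{k+1}(t+2^{-k-1})
$$
and the subadditivity of $x\mapsto\min\{x,h\}$ on $[0,\infty)$ give
$A_k(h)\le A_{k+1}(h)$. Put $h_k=\eta2^{k(d-1)}$ for $k\ge-1$. Then
$h_k-h_{k-1}\ge h_k/2$, and so
$$
\frac\eta2\,2^{kd}\,|\{\Delta_k>h_k\}|
\le A_k(h_k)-A_k(h_{k-1})\le A_{k+1}(h_k)-A_k(h_{k-1}).
$$
The terms on the right telescope, and their sum is at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
Only the upper bound for $(d-1)p=d$ remains. Here $d\ge2$ and
$K=2^{d-1}$, so (\ref{heavy}) reads $\omega(f,Q)>\eta2^{k(d-1)}$, with
$\eta=\frac12K^{-n}$.

Extend $f$ to $\RR^d$ by composing it with the nearest-point map onto
$[0,1]^d$. The extension is monotonic on every axis-parallel line. After
rescaling, Lemma \ref{osc} applies to it on any cube; in particular it
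is measurable. With $e_1,\dots,e_d$ the standard basis, let
$$
E_{i,k}=\bigl\{y\in[-1,2]^d:\
|f(y+2^{-k}e_i)-f(y-2^{-k}e_i)|>\eta2^{k(d-1)}/d\bigr\}.
$$
Apply Lemma \ref{line}, with $\eta/d$ in place of $\eta$, on each line
parallel to $e_i$, and integrate over the other coordinates. This gives
$\sum_k2^{kd}|E_{i,k}|\le4d\,3^{d-1}/\eta$.

Suppose that $x$ lies in a cube $Q$ of level $k$ that satisfies
(\ref{heavy}). The cube $x+[-2^{-k},2^{-k}]^d$ contains the closure of
$Q$. By Lemma \ref{osc}(a), one of its edges, parallel to $e_i$ say, has
its midpoint in $E_{i,k}$. This midpoint is $x+2^{-k}v$, where $v_i=0$
and the other coordinates of $v$ are $\pm1$. Hence the union of all such
cubes $Q$ is covered by $2^{d-1}$ translates of each of
$E_{1,k},\dots,E_{d,k}$. Comparing measures and summing over $k$, we get
$$
\sum_k\nu_k\le2^{d-1}\sum_{i=1}^d\sum_k2^{kd}|E_{i,k}|
\le\frac C\eta\le C2^{n(d-1)}.
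$$
By (\ref{splits}), the bound (\ref{Bn}) now holds with $\lambda_n=1$,
and Section 3.4 yields
$\log\Nb(\eps,\cF_d,\|\cdot\|_p)\le c_2\eps^{-d}$.
\end{proof}

\section{Rate of convergence of the maximum likelihood estimator in the plane}
Let $\cP$ be the class of densities on $[0,1]^2$ that are bounded by $B$
and non-increasing in each variable, and let
$H(f,g)=\|\sqrt f-\sqrt g\|_2$. Suppose that $X_1,\dots,X_n$ are
independent with density $f\in\cP$, and that $\widehat f_n$ maximizes
the likelihood over $\cP$. Gao and Wellner \cite[Proposition 5.1]{gw}
showed that $H(\widehat f_n,f)=O_P(n^{-1/4}\log n)$. Theorem
\ref{critical} halves the power of the logarithm.

\begin{proposition}
$H(\widehat f_n,f)=O_P\bigl(n^{-1/4}\sqrt{\log n}\bigr)$.
\end{proposition}

\begin{proof}
By Wong and Shen \cite[Theorem 1]{ws}, there are absolute constants
$a_1,\dots,a_4>0$ with the following property. If
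$$
\int_{\eps^2/2^8}^{\sqrt2\,\eps}\sqrt{\log\Nb(u/a_3,\cP,H)}\,du
\le a_4\sqrt n\,\eps^2,
$$
then, with outer probability at most $4e^{-a_2n\eps^2}$, the supremum of
$\prod_ig(X_i)/f(X_i)$ over $g\in\cP$ with $H(g,f)\ge\eps$ is at least
$e^{-a_1n\eps^2}$. Since $\sqrt{g/B}\in\cF_2$ for $g\in\cP$, Theorem
\ref{critical} gives $\log\Nb(u,\cP,H)\le CBu^{-2}$ for small $u$. Take
$\eps=Ln^{-1/4}\sqrt{\log n}$. For large $n$ the integral is at most
$C\sqrt B\log n$, so the condition holds if $L$ is a large enough
constant. The likelihood ratio of $\widehat f_n$ is at least $1$, and
$n\eps^2\to\infty$. The result follows.
\end{proof}

\end{document}
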